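\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ho}{\mathcal H}
\newcommand{\x}{\mathbf x}
\newcommand{\FV}{\mathrm{FV}}

\begin{document}
\title{Houghton's groups, chessboards and filling functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Houghton's group $\Ho_n$ is the group of rearrangements of $n$ infinite stacks. We show that its Dehn function is at least quartic for $n=3$ and at least cubic for $n=4$. More generally, if $k+2\leq n\leq 2k+2$ and cycles of dimensions $1,\dots,k$ can be filled with exponents $\alpha_1,\dots,\alpha_k$, then $\alpha_1\cdots\alpha_k\geq 3k+4-n$. So no finitely presented Houghton group has Euclidean filling functions throughout its range of finiteness. The obstruction is the integral homology of chessboard complexes.
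\end{abstract}
\maketitle

\section{Introduction}
The finiteness properties of a group are usually found by letting it act on a filtered complex whose links become more and more highly connected. The first few links, which are not yet connected enough, play no part in the answer. In this paper we show that for Houghton's groups these exceptional links control something else, namely how expensive it is to fill a cycle.

The group $\Ho_n$ was introduced in \cite{Ho}. For $n\geq 3$ it is generated by the operations that move the top item of one of $n$ infinite stacks onto another. Brown \cite{Br} showed that it is then finitely presented, and of type $FP_{n-1}$ but not $FP_n$. So it has a Dehn function, and filling functions for cycles of each dimension up to $n-2$, and the problem is to find how fast they grow. Lee \cite{Lee} gave an exponential upper bound for the Dehn function, and a polynomial bound for $\Ho_3$ is recorded by Douglas and Mghirbi \cite[Proposition A.3]{DM}. We know of no lower bound in the literature beyond the quadratic one shared by all non-hyperbolic groups. Since $\Ho_n$ is an extension of $\mathbb Z^{n-1}$ by a locally finite normal subgroup, one may ask whether it fills cycles as efficiently as Euclidean space does. We will see that for every $n\geq3$ it does not.

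Here are the results. Let $s_1$ and $s_2$ be the obvious words that exchange the top two blocks of $m$ items on the first and second stacks. They commute, and we prove in Theorem \ref{dehn} that in $\Ho_3$ it takes at least a constant times $m^4$ relations to see this. A similar word in $\Ho_4$ needs $m^3$ relations. Thus
$$\delta_{\Ho_3}(\ell)\succeq \ell^4\qquad\mbox{and}\qquad \delta_{\Ho_4}(\ell)\succeq \ell^3 .$$
In higher dimensions, suppose that $j$-cycles of mass $v$ have fillings of mass $O(v^{\alpha_j})$ for $j=1,\dots,k$. The Euclidean exponents $(j+1)/j$ have product $k+1$. Theorem \ref{higher} says that
$$\alpha_1\alpha_2\cdots\alpha_k\geq 3k+4-n\qquad\mbox{whenever}\quad k+2\leq n\leq 2k+2.$$
In the top dimension $k=n-2$ this is twice the Euclidean value.

Two things are not done here. We do not prove matching upper bounds, so the exact Dehn functions of $\Ho_3$ and $\Ho_4$ remain unknown. And for $k\geq 2$ we bound only the product of the exponents, because our $k$-cycles are themselves assembled from fillings of lower dimension.

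The method is to mark $a$ items and record which marked item lies deepest on each stack. This record is a placement of non-attacking rooks on an $a\times n$ board. If a cycle in the group traces out a non-zero homology class in the complex of such placements, then somewhere in any filling all $a$ marked items are near the surface at once. We now replace each marked item by a block of $m$ items. There are $m^a$ ways to mark one item from each block, and a single cell of the filling can serve only boundedly many of them.

Chessboard complexes are familiar in this subject from the proofs of the finiteness properties \cite{Br,Lee}. Their connectivity was bounded below by Bj\"orner, Lov\'asz, Vre\'cica and \v Zivaljevi\'c \cite{BLVZ}, and in Section 3 we rely on the theorem of Shareshian and Wachs \cite{SW} that this bound is sharp. In dimension zero our count is the classical count of inversions, which explains the quadratic distortion of $\Ho_2$ in $\Ho_3$ found in \cite{BCMR}. The nearest result on Dehn functions concerns the kernel of the map $F_2\times F_2\times F_2\to\mathbb Z^2$ that abelianises each factor. Dison \cite{Di} proved a cubic lower bound for it, and Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini \cite{ABILM} proved a quartic one using braids. Painting the items in two colours and reading the stacks as words gives a Lipschitz map from $\Ho_3$ to that group, so the two exponents $4$ are surely related. Our proof does not use theirs.

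\section{Marked items and chessboards.}
\subsection{Definition.}
Fix $n\geq 3$ and let $Y=\{1,\dots,n\}\times\{1,2,3,\dots\}$. The group $\Ho_n$ consists of the permutations of $Y$, acting on the right, that are translations on each of the $n$ rays outside a finite set. We think of $g\in\Ho_n$ as a \emph{configuration}: the \emph{item} $y\in Y$ lies on stack $i$ at depth $p$ if $yg=(i,p)$.

For $i\neq j$ let $t_{ij}$ send $(i,1)$ to $(j,1)$, $(i,p+1)$ to $(i,p)$ and $(j,p)$ to $(j,p+1)$, and fix the other rays. Then $gt_{ij}$ is obtained from $g$ by moving the top item of stack $i$ to the top of stack $j$. These \emph{moves} generate $\Ho_n$ (see \cite{BCMR}), and $d$ will be the corresponding word metric.

\begin{remark}\label{deep}
A sequence of at most $R$ moves cannot touch an item that starts at depth greater than $R$, nor can it change what lies beneath that item.
\end{remark}

For an integer $R\geq 1$ let $P_R$ be the Rips complex, whose simplices are the non-empty subsets of $\Ho_n$ of diameter at most $R$. Chains and homology have integer coefficients. The \emph{mass} $|c|$ of a chain is the sum of the absolute values of its coefficients.

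\begin{definition}
The \emph{chessboard complex} $M=M_{a,n}$ has vertex set $\{1,\dots,a\}\times\{1,\dots,n\}$. A non-empty set of vertices is a simplex if no two of them agree in either coordinate. We write $M'$ for the barycentric subdivision, whose simplices are the flags $\sigma_0\subset\dots\subset\sigma_j$ of simplices of $M$.
\end{definition}

\begin{definition}
A \emph{marking} is a sequence $\x=(x_1,\dots,x_a)$ of distinct items.

(1) The vertex $(b,i)$ of $M$ is an \emph{anchor} of the configuration $g$ if $x_b$ lies on stack $i$ and no marked item lies beneath it.

(2) For a simplex $\tau$ of $P_R$, let $\sigma_\x(\tau)$ be the set of anchors common to all the vertices of $\tau$. We call $\tau$ \emph{loose} for $\x$ if this set is empty.
\end{definition}

The simplices that are not loose form a subcomplex $U_\x$ of $P_R$. For such a simplex $\tau$, the set $\sigma_\x(\tau)$ is a simplex of $M$, since an item lies on only one stack and a stack has at most one deepest marked item. The map $\tau\mapsto\sigma_\x(\tau)$ reverses inclusions, so it is a simplicial map from the barycentric subdivision of $U_\x$ to $M'$. Preceding it by subdivision we get an augmentation preserving chain map
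$$\pi_\x:C_*(U_\x)\longrightarrow C_*(M').$$

\begin{lemma}\label{few}
A simplex of $P_R$ is loose for at most $(nR)^a$ markings.
\end{lemma}
\begin{proof}
Let $g$ be a vertex of $\tau$. Suppose that in $g$ some marked item has depth greater than $R$, say on stack $i$, and let $x_b$ be the deepest marked item on that stack. By Remark \ref{deep}, $(b,i)$ is an anchor of every vertex of $\tau$. So if $\tau$ is loose for $\x$, each $x_b$ is one of the $nR$ items of depth at most $R$ in $g$.
\end{proof}

\begin{proposition}\label{count}
Let $k\geq1$ and let $z$ be a $k$-cycle in $P_R$. Suppose there are $N$ markings $\x$ for which $z$ lies in $U_\x$ and $\pi_\x(z)$ is non-zero in $H_k(M')$. Then every chain $c$ in $P_R$ with $\partial c=z$ has
$$|c|\geq N/(nR)^a .$$
\end{proposition}
\begin{proof}
If $c$ lay in $U_\x$ we would have $\pi_\x(z)=\partial\pi_\x(c)$. So for each of the $N$ markings some simplex in the support of $c$ is loose. Now apply Lemma \ref{few}.
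\end{proof}

\subsection{Cycles made from blocks.}\label{blocks}
To use this we need small cycles that are detected by many markings.

Let $S\subset Y$ be a set of $am$ items consisting of an initial segment, possibly empty, of each ray. Divide it into \emph{blocks} $B_1,\dots,B_a$ of $m$ items each, and call the items outside $S$ the \emph{floor}. A marking is a \emph{transversal} if $x_b\in B_b$ for every $b$. There are $m^a$ transversals. For each vertex $(b,i)$ of $M$ fix an ordering of $B_b$.

\begin{definition}
For a simplex $\sigma$ of $M$, let $\Gamma_\sigma$ be the set of configurations in which

(1) the floor items lie on their original stacks, in their original order, with no item of $S$ beneath any of them, and

(2) for each $(b,i)\in\sigma$, the block $B_b$ lies directly on the floor of stack $i$, in the order fixed for $(b,i)$.
\end{definition}

Note that $\sigma\subset\sigma'$ implies $\Gamma_{\sigma'}\subset\Gamma_\sigma$. Note also that if $\x$ is a transversal, then every vertex of $\sigma$ is an anchor of every configuration in $\Gamma_\sigma$.

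\begin{definition}
A \emph{realisation} of a subcomplex $L$ of $M'$ is an augmentation preserving chain map $f:C_*(L)\to C_*(P_R)$ such that $f(\sigma_0\subset\dots\subset\sigma_j)$ involves only simplices with all their vertices in $\Gamma_{\sigma_0}$.
\end{definition}

A realisation in $P_R$ is also one in $P_{R'}$ for every $R'\geq R$.

\begin{proposition}\label{realise}
Let $f$ be a realisation of $L$ in $P_R$, and let $\zeta$ be a $k$-cycle of $L$, $k\geq 1$, that is non-zero in $H_k(M')$. Then every chain in $P_R$ with boundary $f(\zeta)$ has mass at least $m^a/(nR)^a$.
\end{proposition}
\begin{proof}
Let $\x$ be a transversal. If all the vertices of $\tau$ are in $\Gamma_{\sigma_0}$, then $\sigma_\x(\tau')\supset\sigma_0$ for every face $\tau'$ of $\tau$. In particular $f$ takes its values in $C_*(U_\x)$.

To the simplex $\Delta=(\sigma_0\subset\dots\subset\sigma_j)$ of $L$ assign the subcomplex $K(\Delta)$ of $M'$ spanned by all $\sigma\supset\sigma_0$. It is a cone with apex $\sigma_0$, so it is acyclic. The smallest member of a face of $\Delta$ contains $\sigma_0$, so $K$ of that face is contained in $K(\Delta)$. By the first paragraph $\pi_\x f(\Delta)$ lies in $K(\Delta)$, and so does $\Delta$ itself. The acyclic carrier theorem \cite[\S13]{Mu} now shows that $\pi_\x f$ is chain homotopic to the inclusion of $C_*(L)$ in $C_*(M')$.

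Hence $\pi_\x f(\zeta)$ is homologous to $\zeta$ for all $m^a$ transversals, and Proposition \ref{count} applies.
\end{proof}

\begin{remark}\label{loops}
For $k=1$ realisations arise as follows. Let $p_1,\dots,p_r$ be the vertices, in cyclic order, of an embedded edge loop in $M$. Suppose a closed path $w$ in the Cayley graph is cut into consecutive paths $w_1,\dots,w_r$, with $w_l$ contained in $\Gamma_{\{p_l\}}$. The endpoint of $w_l$ is then in $\Gamma_{\{p_l,p_{l+1}\}}$. Send the vertices $\{p_l\}$ and $\{p_l,p_{l+1}\}$ of $M'$ to the start and end of $w_l$, the edge between them to $w_l$, and the edge from $\{p_l,p_{l+1}\}$ to $\{p_{l+1}\}$ to zero. This is a realisation of the subdivided loop, and it takes that loop to $w$.
\end{remark}

\subsection{A concrete example: the $3\times 4$ board.}\label{board}
It is well known that $M_{3,4}$ is a torus \cite{BLVZ}. We need only one cocycle on it, and we write it down. For distinct columns $c,c'\in\{1,2,3,4\}$ define a symmetric function $e$ by
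$$e(1,2)=e(3,4)=0,\qquad e(1,3)=e(2,4)=1,\qquad e(1,4)=e(2,3)=-1 .$$
Read the rows modulo $3$. Every edge of $M_{3,4}$ can be oriented in exactly one way so as to run from a vertex $(r,c)$ to a vertex $(r+1,c')$. Let $\theta$ take the value $e(c,c')$ on this oriented edge, and $-e(c,c')$ on its reverse.

\begin{lemma}\label{cycles}
The edge loops
\begin{align*}
\zeta_3&:\ (2,4)\to(1,1)\to(2,3)\to(1,2)\to(2,4),\\
\zeta_4&:\ (3,3)\to(1,1)\to(3,4)\to(2,1)\to(3,3)
\end{align*}
are non-zero in $H_1(M_{3,4})$.
\end{lemma}
\begin{proof}
On the boundary of the triangle $(1,c),(2,c'),(3,c'')$ the value of $\theta$ is $e(c,c')+e(c',c'')+e(c'',c)$. The three pairs belong to the three different ways of splitting the columns into two pairs, so the sum is $0+1-1=0$. Thus $\theta$ is a cocycle. And
\begin{align*}
\theta(\zeta_3)&=-e(1,4)+e(1,3)-e(2,3)+e(2,4)=4,\\
\theta(\zeta_4)&=e(3,1)-e(4,1)-e(1,4)+e(1,3)=4 .\qedhere
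\end{align*}
\end{proof}

\subsection{The cases $n=3$ and $n=4$.}
The same board serves twice, once with four blocks on three stacks and once with three blocks on four stacks. Put
$$s_1=t_{12}^m\,t_{13}^m\,t_{21}^m\,t_{31}^m\qquad\mbox{and}\qquad s_2=t_{21}^m\,t_{23}^m\,t_{12}^m\,t_{32}^m .$$
The word $s_1$ lifts the top two blocks of $m$ items off stack $1$ and returns them in the other order. Each block is reversed twice, and no other item is touched. The word $s_2$ does the same on stack $2$. So $s_1$ is supported on the first ray, $s_2$ on the second, and $t_{34}$ on the third and fourth. Hence
$$u_m=s_1s_2s_1^{-1}s_2^{-1}\qquad\mbox{and}\qquad v_m=s_1t_{34}^ms_1^{-1}t_{34}^{-m}$$
represent the identity in $\Ho_3$ and $\Ho_4$ respectively. Their lengths are $16m$ and $10m$.

Recall that, given a finite presentation, the \emph{area} of a trivial word is the least number of conjugates of relators and their inverses whose product is freely equal to it. The Dehn function $\delta(\ell)$ is the largest area of a trivial word of length at most $\ell$.

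\begin{theorem}\label{dehn}
Take finite presentations of $\Ho_3$ and $\Ho_4$ on the generators $t_{ij}$, with relators of length at most $R$. Then
$$\mathrm{Area}(u_m)\geq \frac{m^4}{R\,(3R)^4}\qquad\mbox{and}\qquad \mathrm{Area}(v_m)\geq \frac{m^3}{R\,(4R)^3}.$$
So the Dehn function of $\Ho_3$ is at least quartic and that of $\Ho_4$ is at least cubic.
\end{theorem}
\begin{proof}
A loop labelled by a relator bounds a chain of at most $R$ triangles in $P_R$. So a word of area $A$, regarded as a $1$-cycle, bounds a chain of mass at most $RA$. By Proposition \ref{realise} and Remark \ref{loops} it is enough to follow the anchors round each word. We write vertices of $M$ as (block, stack).

For $u_m$ take $a=4$. Let $B_1$ lie above $B_2$ on stack $1$, and $B_3$ above $B_4$ on stack $2$, with all orderings the original ones. During $s_1$ the block $B_4$ stays on the floor of stack $2$. During $s_2$ the block $B_1$ stays on the floor of stack $1$. During $s_1^{-1}$ it is $B_3$ on stack $2$, and during $s_2^{-1}$ it is $B_2$ on stack $1$. So $u_m$ realises the loop
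$$(4,2)\to(1,1)\to(3,2)\to(2,1)\to(4,2)$$
of $M_{4,3}$. Transposing the board turns this into $\zeta_3$.

For $v_m$ take $a=3$. Let $B_1$ lie above $B_2$ on stack $1$ and let $B_3$ lie on stack $3$. Use the original orderings, except that for the vertex $(3,4)$ we reverse $B_3$. During the four factors of $v_m$ the blocks that stay on the floor are $B_3$ on stack $3$, then $B_1$ on stack $1$, then $B_3$ on stack $4$, then $B_2$ on stack $1$. So $v_m$ realises $\zeta_4$.

Both loops are homologically non-trivial by Lemma \ref{cycles}.
\end{proof}

\section{Higher filling functions.}
\subsection{Generalities.}
Let $1\leq k\leq n-2$. Being finitely presented and of type $FP_{n-1}$, the group $\Ho_n$ acts freely and cocompactly on a $k$-connected CW complex $X$, permuting the cells.

\begin{definition}
$\FV^{k+1}(v)$ is the least number such that every $k$-cycle of mass at most $v$ in $X$ bounds a chain of mass at most $\FV^{k+1}(v)$. A number $\alpha\geq 1$ is a \emph{filling exponent in dimension $k$} if $\FV^{k+1}(v)=O(v^\alpha)$.
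\end{definition}

The set of filling exponents does not depend on $X$. We need the following form of this standard fact.

\begin{lemma}\label{rips}
Let $\alpha$ be a filling exponent in dimension $k$. For every $R$ there are $R'\geq R$ and $C$ such that every $k$-cycle $z$ in $P_R$ bounds a chain of mass at most $C|z|^\alpha$ in $P_{R'}$.
\end{lemma}
\begin{proof}
We may work with ordered simplices. Indeed a total order on the vertices turns an oriented cycle into an ordered one, forgetting the order undoes this, and neither operation increases mass. The chain groups of $X$ and of each Rips complex are then finitely generated free $\mathbb Z\Ho_n$-modules, so an equivariant map between them multiplies mass by at most a constant.

Since $X$ is $k$-connected, there is an equivariant augmentation preserving chain map $\phi:C_j(P_R)\to C_j(X)$ for $j\leq k$. The union of all the Rips complexes is acyclic. So for large $R'$ there is such a map $\psi:C_j(X)\to C_j(P_{R'})$ for $j\leq k+1$, and there are equivariant maps $D:C_j(P_R)\to C_{j+1}(P_{R'})$ with $\partial D+D\partial=\mathrm{id}-\psi\phi$ for $j\leq k$. If $c$ is a filling of $\phi z$ of least mass, then $\psi c+Dz$ is the required filling of $z$.
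\end{proof}

An arbitrary filling may disturb the blocks that are supposed to stay on the floor. This is repaired by a retraction. We keep the notation of \S\ref{blocks}.

\begin{lemma}\label{retract}
For each simplex $\sigma$ of $M$ there is a map $r_\sigma:\Ho_n\to\Gamma_\sigma$ that fixes $\Gamma_\sigma$ pointwise and does not increase distances.
\end{lemma}
\begin{proof}
Call an item \emph{free} if it is in $S$ and its block does not occur in $\sigma$. A configuration in $\Gamma_\sigma$ is determined by the ordered lists of free items on the $n$ stacks, and these lists are arbitrary. Let $r_\sigma(g)$ be the configuration in $\Gamma_\sigma$ with the same lists as $g$. If $t_{ij}$ moves an item of $g$ that is not free, then $r_\sigma(gt_{ij})=r_\sigma(g)$. If it moves a free item, then that item is also on top of stack $i$ in $r_\sigma(g)$, and $r_\sigma(gt_{ij})=r_\sigma(g)t_{ij}$.
\end{proof}

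Thus $r_\sigma$ is a simplicial map of each $P_R$, and it does not increase the mass of chains.

\subsection{The product of the exponents.}

\begin{proposition}\label{product}
Let $1\leq k\leq n-2$, and suppose that $\alpha_j$ is a filling exponent for $\Ho_n$ in dimension $j$, for $j=1,\dots,k$. If $H_k(M_{a,n})\neq 0$ then $\alpha_1\cdots\alpha_k\geq a$.
\end{proposition}
\begin{proof}
Take $a$ consecutive blocks of $m$ items on the first ray, with all orderings the original ones. We construct a realisation $f$ of the $k$-skeleton of $M'$ such that the image of each $j$-simplex, $j\geq 1$, has mass $O(m^{\alpha_1\cdots\alpha_{j-1}})$. All constants and Rips parameters will be independent of $m$.

For a vertex $\sigma$ of $M'$, let $f(\sigma)$ be a configuration in $\Gamma_\sigma$ in which every block is contiguous and in its original order.

Now consider an edge $\sigma_0\subset\sigma_1$. A block on top of stack $i$ can be carried to stack $j$, keeping its order, by $t_{il}^mt_{lj}^m$ where $l$ is a third stack. Boundedly many such steps take any arrangement of the blocks not occurring in $\sigma_0$ to a standard one: put them all on stack $2$, then shuttle them between stacks $2$ and $3$, sending them to stack $1$ in the desired order. So $f(\sigma_0)$ and $f(\sigma_1)$ are joined by a path of length $O(m)$ within $\Gamma_{\sigma_0}$. We take this path as the image of the edge.

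Suppose $f$ has been defined below dimension $j$, where $2\leq j\leq k$, and let $\Delta=(\sigma_0\subset\dots\subset\sigma_j)$. The $(j-1)$-cycle $f(\partial\Delta)$ has its vertices in $\Gamma_{\sigma_0}$, and its mass is $O(m^{\alpha_1\cdots\alpha_{j-2}})$. By Lemma \ref{rips} it bounds a chain $c$ of mass $O(m^{\alpha_1\cdots\alpha_{j-1}})$ in a larger Rips complex. Put $f(\Delta)=r_{\sigma_0}(c)$. By Lemma \ref{retract} this has the same boundary as $c$ and no greater mass. This completes the construction.

Fix a $k$-cycle $\zeta$ of $M'$ that is not a boundary. Then $f(\zeta)$ has mass $O(m^{\alpha_1\cdots\alpha_{k-1}})$. By Lemma \ref{rips} once more, it bounds a chain of mass $O(m^{\alpha_1\cdots\alpha_k})$ in some $P_R$, with $R$ independent of $m$. By Proposition \ref{realise} this mass is at least $m^a/(nR)^a$. Now let $m\to\infty$.
\end{proof}

It remains to choose the board. Put
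$$\nu(a,n)=\min\Big\{a,\ n,\ \Big\lfloor\frac{a+n+1}{3}\Big\rfloor\Big\}-1 .$$
By \cite{BLVZ} the reduced homology of $M_{a,n}$ vanishes in degrees less than $\nu(a,n)$. Shareshian and Wachs \cite{SW} proved that for $a+n\geq 3$ the reduced integral homology in degree $\nu(a,n)$ is non-zero.

\begin{theorem}\label{higher}
Let $k\geq 1$ and $k+2\leq n\leq 2k+2$. If $\alpha_j$ is a filling exponent for $\Ho_n$ in dimension $j$, for $j=1,\dots,k$, then
$$\alpha_1\alpha_2\cdots\alpha_k\geq 3k+4-n .$$
\end{theorem}
\begin{proof}
Take $a=3k+4-n$. Both $a$ and $n$ are at least $k+2$, and $\lfloor(a+n+1)/3\rfloor=k+1$. So $\nu(a,n)=k$ and $H_k(M_{a,n})\neq 0$. Apply Proposition \ref{product}.
\end{proof}

\begin{corollary}
For every $n\geq 3$ there are a dimension $j$ with $1\leq j\leq (n-1)/2$ and an $\epsilon>0$ such that the function $\FV^{j+1}$ of $\Ho_n$ is not $O(v^{(j+1)/j+\epsilon})$.
\end{corollary}
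\begin{proof}
Let $k=\lfloor (n-1)/2\rfloor$, so that $k+2\leq n\leq 2k+2$. If the assertion failed, we could choose filling exponents in dimensions $1,\dots,k$ with product arbitrarily close to $k+1$. But $3k+4-n\geq k+2$.
\end{proof}

\begin{remark}
Proposition \ref{count} counts simplices and does not integrate anything, so a torsion class is as useful as a class of infinite order. This matters already for $n=5$ and $k=2$. There $H_2(M_{5,5})=\mathbb Z/3$ by \cite{SW}, and we get $\alpha_1\alpha_2\geq 5$ against the Euclidean value $3$.
\end{remark}

\begin{remark}
No other board does better. If $a$ and $n$ are at least $k+2$ and $a>3k+4-n$, then $\nu(a,n)>k$ and $H_k(M_{a,n})=0$. So if the Dehn function of $\Ho_3$ grows faster than $\ell^4$, or that of $\Ho_4$ faster than $\ell^3$, it cannot be detected by marking more items in Proposition \ref{realise}.
\end{remark}

\end{document}
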